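# The main identity for $G$ vertex algebras by partial fractions

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.
2. Integrals of vertex operators.
3. The main identity.
4. Existence of the cycles.

## 1. Introduction.

This paper gives a short proof of Borcherds' higher dimensional version of the vertex algebra identity [B, theorem 9.1]. The identity says that if a vertex operator of a commutative $G$ vertex algebra is integrated over an $n$-cycle, then $n+1$ successive commutators with vertex operators annihilate the result.

The idea is as follows. Each of the $n+1$ vertex operators gives the integrand a pole along a divisor. In $n$ dimensions these $n+1$ divisors usually have no common point, so by the Nullstellensatz the integrand is a sum of $n+1$ pieces, the $i$th of which has no pole along the $i$th divisor. The $i$th commutator kills the $i$th piece.

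The proof in [B, lemmas 9.3–9.6] is indirect. It introduces an arbitrarily large number of operators, and bounds the growth of some homology groups using Spanier–Whitehead duality and a spectral sequence. This forces some linear relation to exist. The shape of a minimal relation is then determined, and a second count bounds its degree. We need none of these steps.

Section 2 fixes notation and section 3 contains the proof. The terms of the identity are integrals over certain cycles, which [B] takes as given. We write out their definition in section 2, and check in section 4 that they exist. That check concerns only the meaning of the statement, so it is common to both proofs, and section 3 does not use it.

The ingredients are old. The decomposition is the first step of Leinartas' partial fraction algorithm [Le], [R, lemma 2.4], and is also used to reduce Feynman integrands [K-M-P-V]. The cancellation imitates the usual proof that a Grothendieck residue vanishes on the ideal generated by its denominators [G-H, chapter 5]; compare the separating cycles of [T]. The dimension count is the standard one for general translates [K], and general position enters [B, lemma 9.3] as well. What seems to be new is that these facts prove the identity directly. Li [Li] and Bakalov and Nikolov [B-N] obtain other higher dimensional Jacobi identities, for poles along the coordinate hyperplanes and along the light cone respectively. I know of no earlier proof of the general theorem other than the one in [B].

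## 2. Integrals of vertex operators.

This section describes the expressions that occur in the identity.

The hypotheses are those of [B, section 9]. The vertex group $G$ is the formal group of a connected real algebraic group, with singular functions obtained by inverting an element $p$ of the coordinate ring. We are given an $n$-dimensional unipotent subgroup $U$ on which $p$ is not identically zero. We also write $G$ and $U$ for the groups of complex points, and identify $U$ with $\mathbf C^n$ by the exponential map. Finally $C$ is a compact $n$-cycle in $U$ on which $p$ has no zeros.

For $z_0,\ldots,z_n\in G$, define polynomials $p_i$ on $U$ and an open set $X\subset U$ by
$$p_i(z)=p(zz_i^{-1}),\qquad X=\{z\in U: p(z)p_0(z)\cdots p_n(z)\ne0\}.$$

Let $V$ be a commutative $G$ vertex algebra and let $a,a_0,\ldots,a_n,v\in V$. We use only the following part of the definition [B, sections 5 and 6]. The products of $a(z),a_0(z_0),\ldots,a_n(z_n)$ in all possible orders, applied to $v$, are expansions of a single singular function. For $z\in U$ this function has the form
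$$F=\sum_\alpha f_\alpha(z_0,\ldots,z_n)\,\frac{z^\alpha}{(p\,p_0\cdots p_n)^k},\tag{2.1}$$
where $k$ is a positive integer, $z^\alpha$ runs over the monomials on $U$, and the $f_\alpha$ are $V$-valued singular functions not involving $z$. The factor $1/p_i$ is expanded in powers of $z$ if $a_i(z_i)$ stands to the left of $a(z)$, and in powers of the coordinates of $z_i$ if it stands to the right. The sum over $\alpha$ is formal and is integrated term by term. We prove the identity for each $\alpha$ separately, so convergence of this sum plays no part.

For a subset $S$ of $\{0,\ldots,n\}$ put
$$T_S=\Big(\prod_{i\in S}a_i(z_i)\Big)\int_Ca(z)\,d^nz\,\Big(\prod_{i\notin S}a_i(z_i)\Big)v.$$
By commutativity the order within each product is immaterial. As in [B], we regard $T_S$ as a function of $z_0,\ldots,z_n$, given by
$$T_S=\int_{C_S}F\,d^nz\tag{2.2}$$
for an $n$-cycle $C_S$ in $X$.

The expansion rule tells us what these cycles are. Take closed coordinate polydiscs $B\subset U$ and $N\subset G$ centered at the identity, with $C$ in the interior of $B$, and with $N$ so small that $p(zg^{-1})\neq0$ for $z\in C$, $g\in N$. Call $g\in G$ **near** if it is in the interior of $N$, and **far** if $p(zg^{-1})\ne0$ for all $z\in B$. If $z_i$ is far for $i\in S$ and near for $i\notin S$, then the prescribed expansions of all the $1/p_i$ converge uniformly on $C$, so (2.2) holds with $C_S=C$.

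To compare the different $T_S$ we continue them analytically to a common point, deforming $C$ so that it avoids the moving poles. The continuations may be many valued, so the same paths must be used in all the terms.

**Definition 2.3.** For each $i$ choose two paths $[0,1]\to G$ ending at $z_i$, the first starting at a far point and the second at a near point. Given $S$, move the $i$th point along its first path if $i\in S$ and along its second path otherwise. Let $C(t)$ be a continuous deformation of $C(0)=C$ which at each time $t$ lies in the set $X$ determined by the moving points. Then $C_S=C(1)$.

For general $z_0,\ldots,z_n$ such paths and deformations exist (section 4), and the theorem holds for every choice of them. When the $T_S$ are single valued, as they are for ordinary vertex algebras, the choice makes no difference.

## 3. The main identity.

The whole argument can already be seen for ordinary vertex algebras.

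**Example 3.1.** Let $G=U=\mathbf C$ and $p(z)=z$, and let $C$ be a circle around $0$. Then $C_S$ surrounds $0$ and the points $z_i$ with $i\notin S$. If $z_0\ne z_1$ then $(z-z_0)^k$ and $(z-z_1)^k$ are coprime, so each term of (2.1) is the sum of a function regular at $z_0$ and a function regular at $z_1$. For the first it does not matter whether the contour surrounds $z_0$, and for the second it does not matter whether it surrounds $z_1$. So both have integral zero over $C_\emptyset-C_{\{0\}}-C_{\{1\}}+C_{\{0,1\}}$, which says that $[a_0(z_0),[a_1(z_1),\int_Ca(z)\,dz]]=0$.

**Theorem 3.2** (Borcherds). *Let $G$, $U$ and $C$ be as in section 2, and let $V$ be a commutative $G$ vertex algebra. Then for all $a,a_0,\ldots,a_n\in V$,*
$$\Big[a_0(z_0),\Big[a_1(z_1),\ldots,\Big[a_n(z_n),\int_Ca(z)\,d^nz\Big]\cdots\Big]\Big]=0.$$
*That is, $\int_Ca(z)\,d^nz$ has order at most $n$ as a vertex differential operator.*

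We need two lemmas. The first says that $a_i(z_i)$ can be moved past the integral when $p_i$ is missing from the denominator. It is the only property of the cycles $C_S$ that enters the cancellation.

**Lemma 3.3.** *If $q$ is a polynomial on $U$ and $i\notin S$, then the form*
$$\omega=\frac{q\,d^nz}{\big(p\prod_{j\ne i}p_j\big)^k}$$
*has the same integral over $C_S$ as over $C_{S\cup\{i\}}$.*

Proof. Keep $q$ fixed while the points move. For each $t$, the integral $\int_{C(t)}\omega$ is a holomorphic function of the points $z_j$, $j\neq i$, in a neighborhood of their positions at time $t$. As $\omega$ is closed, a small change of the cycle does not alter this function. So $\int_{C_S}\omega$ is the analytic continuation of $\int_C\omega$ along the path followed by the points $z_j$, $j\ne i$. This path is the same for $S$ and for $S\cup\{i\}$, and the lemma follows. ∎

**Lemma 3.4.** *For $(z_0,\ldots,z_n)$ outside a proper algebraic subset of $G^{n+1}$, the polynomials $p_0,\ldots,p_n$ have no common zero in $U$.*

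Proof. Let $Y$ be the zero set of $p$ in $G$, so that $\dim Y\le\dim G-1$. If $z$ is a common zero then $z_i=y_i^{-1}z$ for some $y_i\in Y$. Hence $(z_0,\ldots,z_n)$ lies in the image of a morphism from $U\times Y^{n+1}$, whose dimension is at most
$$n+(n+1)(\dim G-1)=\dim G^{n+1}-1.$$
The Zariski closure of this image is the required subset. ∎

Proof of theorem 3.2. The iterated commutator applied to $v$ is $\sum_S(-1)^{n+1-|S|}T_S$. By (2.1) and (2.2) it is enough to show that for each $\alpha$
$$\sum_S(-1)^{|S|}\int_{C_S}\frac{z^\alpha\,d^nz}{(p\,p_0\cdots p_n)^k}=0.\tag{3.5}$$
The same cycles serve when the $z_i$ are moved slightly, so by continuity and lemma 3.4 we may assume that $p_0^k,\ldots,p_n^k$ have no common zero. The Nullstellensatz then gives polynomials $q_i$ on $U$ with
$$q_0p_0^k+\cdots+q_np_n^k=1.$$
Multiplying the integrand of (3.5) by this equation writes it as $\omega_0+\cdots+\omega_n$, where
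$$\omega_i=\frac{z^\alpha q_i\,d^nz}{\big(p\prod_{j\ne i}p_j\big)^k}.$$
For each $i$, lemma 3.3 gives
$$\sum_S(-1)^{|S|}\int_{C_S}\omega_i=\sum_{S\not\ni i}(-1)^{|S|}\Big(\int_{C_S}\omega_i-\int_{C_{S\cup\{i\}}}\omega_i\Big)=0.$$
Adding these equations gives (3.5), and the theorem is proved. ∎

We add two remarks.

1. The proof identifies the homology relation behind the theorem. Equation (3.5) holds for all $\alpha$ and $k$, so every regular algebraic $n$-form on $X$ has integral zero over $\sum_S(-1)^{|S|}C_S$. The complex cohomology of a smooth affine variety is computed by its regular algebraic forms [Gr], so
$$\sum_S(-1)^{|S|}C_S=0\quad\text{in }H_n(X,\mathbf C).$$
In particular the identity remains true if the integrand is multiplied by any function holomorphic on $X$.

2. The bound $n$ is sharp. Let $A$ be an ordinary vertex algebra with elements $u,w$ such that $u_0w\ne0$. Take $V=A^{\otimes n}$, $G=U=\mathbf C^n$, $p=x_1\cdots x_n$ and $a=u^{\otimes n}$, and let $C$ be a product of circles. The integral is a nonzero multiple of $u_0\otimes\cdots\otimes u_0$. The commutator with $w(y)$ acting on the $j$th factor replaces the $j$th $u_0$ by $-(u_0w)(y)$. Doing this once in each factor gives a nonzero $n$-fold commutator.

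## 4. Existence of the cycles.

Here we check that definition 2.3 can be carried out for general $z_0,\ldots,z_n$, so that it adds no hypothesis to those of [B]. We quote two standard results.

- A connected solvable linear algebraic group acting on a nonempty complex projective variety has a fixed point [Bo, theorem 10.4].
- A morphism of complex algebraic varieties with irreducible target is a locally trivial topological fibration over some dense Zariski open subset of the target [V, corollaire 5.1].

**Lemma 4.1.** *The far points form a nonempty open subset of $G$.*

Proof. The set is open because $B$ is compact. The right translates of $p|_U$ by elements of $U$ span a finite dimensional space $E$ of polynomials. The closure of the orbit of $[p]$ in $\mathbf P(E)$, which is the same in the Zariski and the usual topology, contains a line fixed by $U$. A unipotent group has no nontrivial characters, so this line consists of translation invariant functions, that is, of constants. Hence suitable multiples of translates of $p$ tend to $1$ in $E$, and therefore uniformly on $B$. So some translate has no zero on $B$. ∎

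**Lemma 4.2.** *The paths and deformations of definition 2.3 exist for all $(z_0,\ldots,z_n)$ in a dense Zariski open subset $W$ of $G^{n+1}$.*

Proof. The sets $X$ are the fibers of the projection to $G^{n+1}$ of a Zariski open subset of $U\times G^{n+1}$. Choose $W$ so that this projection is locally trivial over $W$. Then a cycle in a fiber can be carried along any path in $W$.

Let $W'\subset(G\times G)^{n+1}$ consist of the families of pairs $(x_i,y_i)$ such that all $2^{n+1}$ ways of selecting one member from each pair give points of $W$. This set is Zariski open and contains the family $(z_i,z_i)$, so it is dense and path connected in the usual topology. By lemma 4.1 it contains a family with every $x_i$ far and every $y_i$ near. Join this family to $(z_i,z_i)$ by a path in $W'$. Its components give two paths for each $i$, and for every $S$ the resulting motion of the $n+1$ points stays in $W$. Carrying $C$ along this motion gives $C_S$. ∎
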